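# Horseshoes and Strange Attractors in Coupled Heteroclinic Cycles and the Exact Solution of their Piecewise-Constant Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two counter-rotating May–Leonard cycles with a diffusive coupling of strength $D$. Chaos in this system has so far been found only numerically. We show that for $D\to0$ the trajectories converge to those of the piecewise-constant model of Pikovsky and Nepomnyashchy, and we solve this model: after a finite time every trajectory obeys an explicit one-parameter map of an interval. With this map we prove that, for all parameters at which the uncoupled cycles are stable, the original equations have a horseshoe for every small $D$. The topological entropy of the attracting set is of exact order $1/|\ln D|$. In an explicit range of the competition parameters we also prove that, for every small $D$, strange attractors with SRB measures exist on a parameter set of positive measure.

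## 1. Introduction

The model of May and Leonard [1] for three competing species is the standard example of a robust attracting heteroclinic cycle [2]. Trajectories come ever closer to the saddles of such a cycle, so arbitrarily small perturbations can change the long-time behavior. For a weak periodic forcing, complex dynamics has been analyzed by means of return maps [3,4,5]. Much less is known about autonomous systems in which two cycles perturb each other.

Coupled cycles with the same direction of rotation show periodic and quasiperiodic regimes [6]. Pikovsky and Nepomnyashchy [7] coupled two cycles with opposite directions and observed chaos down to extremely small couplings. They proposed a piecewise-constant (PC) model for this limit and computed its Poincaré map numerically at two parameter values. They found the model too complex for a full analytical treatment, and its relation to the original equations remained formal. Similar chaotic regimes were later reported for cycles between weak chimeras [8] and for synaptic coupling [9].

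In this paper we prove that the original equations of [7] are chaotic. We first justify the PC model and obtain its Poincaré map in closed form for all parameters (Theorem 1). Our main results concern the continuous system. It has a horseshoe at every sufficiently weak coupling, throughout the stability domain of the cycles (Theorem 2). If the ratio of contraction to expansion at the saddles is below the golden mean, it also has chaotic attractors on parameter sets of positive measure (Theorem 3). No computer assistance is used.

The plan is as follows. Section 2 introduces the equations. The PC limit is derived in Section 3 and solved in Section 4, and its regimes are classified in Section 5. The horseshoe is constructed in Section 6 and the strange attractors in Section 7. Section 8 discusses related work and open questions.

## 2. Coupled heteroclinic cycles

Let $(n_{k1},n_{k2},n_{k3})=(u_k,v_k,w_k)$ be the densities in subsystem $k=1,2$, and let $k'$ denote the other subsystem. The cyclic order is $u\to v\to w$ in subsystem 1 and $u\to w\to v$ in subsystem 2. We write $i^+$ and $i^-$ for the successor and the predecessor of species $i$ in its subsystem. The model of [7] is

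$$\dot n_{ki}=n_{ki}\,(1-n_{ki}-\alpha n_{ki^+}-\beta n_{ki^-})+D\,(n_{k'i}-n_{ki}).\tag{1}$$

We always assume $0<\beta<1$ and $\alpha+\beta>2$, so that both cycles are attracting for $D=0$. There are six symmetries: the permutations of the species, the odd ones being combined with the exchange of the subsystems. We call $n_{k'i}$ the *partner* of $n_{ki}$.

We set

$$\rho=\frac{\alpha-1}{1-\beta}>1,\qquad \varepsilon=\frac{D}{1-\beta}=e^{-Q},\tag{2}$$

and multiply time by $1-\beta$, keeping the letter $t$. Then

$$\frac{d\ln n_{ki}}{dt}=g_{ki}+R_{ki}-\varepsilon,\qquad g_{ki}=\frac{1-n_{ki}-\alpha n_{ki^+}-\beta n_{ki^-}}{1-\beta},\qquad R_{ki}=\varepsilon\frac{n_{k'i}}{n_{ki}}.\tag{3}$$

At the saddle where only species $i$ is present, the rates $g$ of $i,i^+,i^-$ are $0,1,-\rho$.

Let $N_k=\sum_i n_{ki}$. We work in the set

$$K=\{0<n_{ki}\le2,\quad N_k\ge1/(2\alpha),\quad R_{ki}\le R_0\},$$

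where $R_0$ is any sufficiently large constant. For small $\varepsilon$ the vector field points into $K$. This is clear at $n_{ki}=2$, and on the other faces it follows from

$$\dot N_k\ge N_k\Big(\frac{1-\alpha N_k}{1-\beta}-\varepsilon\Big),\qquad \dot R_{ki}=(g_{k'i}-g_{ki})R_{ki}+\varepsilon^2-R_{ki}^2 .$$

Below, $c$ and $C$ are positive constants independent of $Q$, and "exponentially small" means $O(e^{-cQ})$.

## 3. Piecewise-constant model as the limit of weak coupling

### 3.1. Rules of the PC dynamics

We introduce the slow time $s=t/Q$ and the *depths* $a_{ki}=-Q^{-1}\ln n_{ki}$. They satisfy

$$\frac{da_{ki}}{ds}=-g_{ki}-R_{ki}+\varepsilon,\qquad R_{ki}=e^{Q(a_{ki}-a_{k'i}-1)}.\tag{4}$$

A *PC state* is a vector of depths with $\min_i a_{ki}=0<\max_i a_{ki}$ for both $k$, and $|a_{1i}-a_{2i}|\le1$ for all $i$. We call $1+a_{k'i}$ the *floor* of $a_{ki}$.

In each subsystem the species at zero depth is the *leader*. Its successor is *rising* and has depth $r$. Its predecessor is *falling* and has depth $f$. The rules are:

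1. The depth $r$ decreases with unit speed.
2. The depth $f$ increases with speed $\rho$ until it meets its floor, and then moves with the floor. If the same species is falling in both subsystems, both depths increase with speed $\rho$.
3. At $r=0$ the subsystem *switches*: the rising species becomes the leader, and $(r,f)=(0,f)$ is replaced by $(f,0)$.

This is the PC model of [7] without the variables of the leaders, which do not act on the others. It depends on $\alpha,\beta$ only through $\rho$.

A floor is never less than 1. Hence $r+f$ never drops below the smaller of 1 and its initial value. For the same reason, consecutive *residence times* $T,T'$ between the switchings of one subsystem satisfy

$$\min(\rho T,1)\le T'\le\rho T.\tag{5}$$

Thus switchings do not accumulate, and each PC state has a unique forward trajectory.

### 3.2. Convergence

By a *convergent family* we mean a sequence of solutions in $K$ with $Q\to\infty$, with $\beta$ fixed and $\alpha$ tending to a limit greater than $2-\beta$, whose initial depths tend to a PC state.

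**Lemma 1.** *The depths of a convergent family tend to the PC trajectory of the limiting state, uniformly on bounded intervals of $s$.*

*Proof.* By (4) the depths are uniformly Lipschitz, so it suffices to identify the limit of any convergent subsequence. The bounds defining $K$ give $\min_i a_{ki}=0$ and $|a_{1i}-a_{2i}|\le1$ in the limit. We work on the maximal interval on which $\max_i a_{ki}>0$ for both $k$.

Suppose that the limiting depths of $i$ and $i^+$ in subsystem $k$ both vanish at $s_*$. Near $s_*$ the third density and the terms $R_{ki},R_{ki^+}$ are exponentially small. Therefore

$$\frac{d}{dt}\ln\frac{n_{ki^+}}{n_{ki}}=n_{ki}+\rho\, n_{ki^+}+o(1)\ge\frac1{3\alpha}.\tag{6}$$

So such instants are isolated, and at each of them the lead passes from $i$ to $i^+$.

Between these instants the non-leading densities are exponentially small. The leading density is at least $1/(6\alpha)$ and obeys the logistic equation up to an exponentially small error, so it tends to 1. Thus $g_{ki}$ tends to the corresponding value $\bar g_{ki}\in\{0,1,-\rho\}$. The limit satisfies $da_{ki}/ds=-\bar g_{ki}-\bar R_{ki}$, where $\bar R_{ki}\ge0$ is a weak limit of $R_{ki}$.

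By (4), $\bar R_{ki}$ vanishes when $a_{ki}$ is off its floor. At almost every time at which it is on the floor, $a_{ki}$ and $a_{k'i}$ have equal derivatives and $\bar R_{k'i}=0$. There $\bar R_{ki}=\bar g_{k'i}-\bar g_{ki}$. This difference is nonpositive for a rising species and for a species falling in both subsystems, so in these cases $\bar R_{ki}=0$. Any other falling species approaches its floor at a positive speed whenever it is off it, and so stays on it after the first contact.

These are rules 1–3. They keep $r+f$ away from zero, so the maximal interval is unbounded. ∎

Every PC state is the limit of the points $n_{ki}=e^{-Qa_{ki}}$ of $K$. A diagonal argument then shows that PC trajectories depend continuously on their initial states, and that the convergence is uniform over compact sets of such states.

### 3.3. Switchings and small perturbations

In the continuous system, the leader of a subsystem is its largest density and a switching is a change of leader. By (6), each PC switching corresponds to exactly one true switching, which is transversal.

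**Lemma 2.** *Consider a convergent family on $0\le t\le SQ$.*

*(i) Subsystem $k$ is within $Ce^{-cd_k(t)}$ of the saddle of its leader, where $d_k(t)$ is the distance from $t$ to the nearest switching of this subsystem or end of the interval. Centered at a switching with limiting time $s_*>0$, the subsystem converges locally uniformly in $t$ to the heteroclinic connection of the uncoupled equations.*

*(ii) There is $\eta_0>0$, independent of $Q$, with the following property. If the initial values of $\ln n_{ki}$ and the value of $Q\alpha$ are changed by complex amounts of modulus at most $\eta\le\eta_0$, then all $\ln n_{ki}(t)$ change by at most $C\eta$.*

*Proof.* (i) For the non-leading densities the bound follows from (6) near the switchings and from Lemma 1 elsewhere. Let $\nu_k$ be the sum of these two densities and $\varepsilon$. The leading density $n\ge1/(6\alpha)$ satisfies

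$$\frac{d(1-n)}{dt}=-\frac{n}{1-\beta}(1-n)+O(\nu_k),$$

which gives the bound for it too. Any limit of the centered solutions therefore lies on the one-dimensional unstable manifold of the saddle. Its time shift is fixed by the switching condition.

(ii) The changes $\zeta_{ki}$ of the logarithms satisfy

$$\dot\zeta_{ki}=\sum_j\frac{\partial g_{ki}}{\partial n_{kj}}\,n_{kj}(e^{\zeta_{kj}}-1)+R_{ki}(e^{\zeta_{k'i}-\zeta_{ki}}-1)+O(\eta/Q).$$

Let $M=\max|\zeta_{ki}|$ and assume for the moment that $M\le1/2$. The coupling term does not increase $M$. Indeed, if $|\zeta_{ki}|=M$ and $\omega=\zeta_{k'i}-\zeta_{ki}$, then $\operatorname{Re}\bar\zeta_{ki}\omega\le-|\omega|^2/2$ and $|e^\omega-1-\omega|\le|\omega|^2$. Hence $\operatorname{Re}\bar\zeta_{ki}(e^\omega-1)\le0$.

Let $L$ be the sum of $|\zeta|$ over the two leaders, and let $\nu=\nu_1+\nu_2$. A leader has $R=O(\varepsilon)$, and $\operatorname{Re}\bar\zeta(e^\zeta-1)\ge|\zeta|^2/2$. So between switchings

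$$\dot M\le C(L+\nu M+\eta/Q),\qquad \dot L\le-cL+C(\nu M+\eta/Q).$$

The function $V=M+(C/c)L$ then obeys $\dot V\le C'(\nu V+\eta/Q)$. At each of the boundedly many switchings it grows by at most a bounded factor. By (i), $\int\nu\,dt$ is bounded, so Gronwall's inequality gives $V\le C''\eta$. For small $\eta_0$ this also justifies $M\le1/2$. ∎

By compactness the constants are uniform over compact sets of limiting states. The right-hand side of (3) has bounded derivatives in the variables $\ln n_{ki}$ on $K$. Cauchy's estimates and the transversality (6) therefore give the following consequence.

**Corollary.** *For the map that takes an initial point to a given later switching, the derivatives of each positive order with respect to $\ln n_{ki}$ and $Q\alpha$ are bounded uniformly in $Q$.*

## 4. Poincaré map of the piecewise-constant model

Because the rotations are opposite, the two subsystems always share exactly one of the following: the falling species (stage I), the leader (stage II), or the rising species (stage III). A switching of either subsystem advances the stage in the order I → II → III → I. Simultaneous switchings give a stage of zero length. We call one passage through the three stages a *round*.

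By symmetry we may assume that a round starts at $s=0$, when subsystem 1 switches from $v$ to $w$ and subsystem 2 is led by $u$. The state is then given by

$$x=\text{depth of }u_1,\qquad y=\text{depth of }w_2,\qquad z=\text{depth of }v_2 .$$

All three partners have zero depth, so $x,y,z\le1$.

**Theorem 1.** *After a finite transient, every PC trajectory has $x=1$ at the start of each round, and the quantity $\delta=(\rho+1)y+z-1$ lies in $[0,\rho+1]$. The round lasts $1+\min(\delta,\rho)$, and the next one starts, up to a symmetry, from*

$$(x',y',z')=\big(1,\ \min(|\rho-\delta|,1),\ \min(\rho\delta,1)\big).\tag{7}$$

*Thus the successive values of $\delta$ are iterates of the map*

$$G(\delta)=(\rho+1)\min(|\rho-\delta|,1)+\min(\rho\delta,1)-1 .\tag{8}$$

*The length of the transient is bounded on compact sets of PC states.*

*Proof.* By (5), after such a transient all residence times are at least 1. Since $x\le1$ is a residence time, $x=1$.

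At $s=y$ subsystem 2 switches to $w$. In stage I the species $v$ falls freely, so the next residence time of this subsystem is $z+\rho y\ge1$. Its following switching, to $v$, is therefore at $s=y+z+\rho y=1+\delta\ge1$.

At $s=1$ subsystem 1 switches to $u$, and stage III begins. The depth of $v_2$ is now $\delta$. The species $v_1$ has been falling for a unit time, so its depth is $\min(\rho,1+\delta)$. Both now rise with unit speed, and the stage lasts $\min(\delta,\rho)$. The falling species $w_1$ and $u_2$ have floor 1 during this stage.

If $\delta\le\rho$, subsystem 2 switches first. Then $y'=\min(\rho,1+\delta)-\delta$ is the remaining depth of $v_1$, and $z'=\min(\rho\delta,1)$ is the depth of $w_1$.

If $\delta\ge\rho$, subsystem 1 switches first. Then $y'=\delta-\rho$, and $z'$ is the depth of $u_2$. This species has been falling for a time at least $\rho$, so $z'=1$. Both cases agree with (7). ∎

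## 5. Chaotic and periodic regimes in the PC model

Let $\varphi=(1+\sqrt5)/2$, and let $\rho_1\approx1.2056$ be the real root of $(\rho+1)^2(\rho-1)=1$.

**Proposition.**

*(i) For $\rho<\rho_1$ there is an interval on which $G^2$ is the identity.*

*(ii) For $1<\rho\le\varphi$ the map $G$ has an absolutely continuous invariant probability measure with a positive Lyapunov exponent. For $\rho_1<\rho\le\varphi$ one has $|(G^2)'|\ge\rho+1$ except at finitely many points.*

*(iii) For $\rho>\varphi$ almost every orbit lands on the repelling fixed point $\delta=\rho+1$.*

*Proof.* For $\rho\le\varphi$ we have $\rho-1\le1/\rho$, and (8) becomes

$$G(\delta)=\begin{cases}\rho+\rho\delta,&0\le\delta\le\rho-1,\\ \rho^2+\rho-1-\delta,&\rho-1\le\delta\le1/\rho,\\ (\rho+1)|\rho-\delta|,&1/\rho\le\delta\le\rho+1.\end{cases}\tag{9}$$

The middle branch is a reflection with image $[\delta_*,\rho^2]$, where $\delta_*=(\rho+1)^2(\rho-1)/\rho>\rho-1$. It preserves $I_0=[\delta_*,1/\rho]$. This interval has positive length for $\rho<\rho_1$ and is empty for $\rho>\rho_1$, which proves (i).

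All other points of $[0,1/\rho]$ are mapped to the domain of the last branch. Outside $I_0$, define $H=G^2$ for $\delta\le1/\rho$ and $H=G$ otherwise:

$$H(\delta)=\begin{cases}\rho(\rho+1)\delta,&\delta\le\rho-1,\\ (\rho+1)|\rho^2-1-\delta|,&\rho-1\le\delta\le1/\rho,\\ (\rho+1)|\rho-\delta|,&\delta>1/\rho.\end{cases}\tag{10}$$

For $\rho>\rho_1$, one of any two consecutive iterates of $G$ uses the last branch, so $|(G^2)'|\ge\rho+1$.

For $\rho<\sqrt\varphi$, the value $\bar\delta=H(\rho-1)=\rho^3-\rho$ is smaller than both $1/\rho$ and $\delta_*$, and $H(\bar\delta)=(\rho^2-1)^2<\bar\delta$. So $H=G^2$ maps $[0,\bar\delta]$ into itself and is expanding there.

Since $\rho_1<\sqrt\varphi$, these two cases cover $1<\rho\le\varphi$. A piecewise linear expanding map of an interval has an absolutely continuous invariant measure [10]. Averaging this measure for $G^2$ with its image under $G$ proves (ii).

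For $\rho>\varphi$ we have $G=\rho+1$ on $[1/\rho,\rho-1]$. The remaining intervals $[0,1/\rho]$, $[\rho-1,\rho]$ and $[\rho,\rho+1]$ are mapped linearly onto $[0,\rho+1]$, the first by $G^2$ and the others by $G$. At each such step a fixed fraction of the surviving points enters the flat part. This proves (iii). ∎

These results can be compared with the computations of [7] at $\beta=1/6$. The interval $I_0$ gives a family of periodic orbits with a free phase shift. It disappears at $\alpha\approx2.0046$, while the numerical estimate for the orbits of type A in [7] is $2.0025$.

At the fixed point $\rho+1$ one subsystem switches twice per round and the other once, as in the 2:1 orbit of type B. That orbit was reported to be stable. The fixed point has multiplier $\rho+1$ and is unstable, although for $\alpha>1+5\varphi/6\approx2.348$ it captures almost all orbits of $G$.

## 6. Horseshoe in the continuous system

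### 6.1. The attracting set

By Theorem 1, the residence times of a PC trajectory eventually lie in $[1,\rho+1]$. Then $r+f\ge1$, and $1/2\le\max_i a_{ki}\le\rho(\rho+1)$.

Let $B$ be the compact set of points of $K$ with $1/4\le\max_i a_{ki}\le(\rho+1)^2$ for both $k$. By Lemma 1 there is an $S$ such that, for large $Q$, the flow maps $B$ into its interior at all times in $[SQ,2SQ]$. The same then holds at all later times. So the maximal invariant set $\mathcal A_D$ in $B$ is compact and attracts $B$.

By a horseshoe we mean a compact invariant set of a return map on which this map is semiconjugate to a full shift on at least two symbols.

**Theorem 2.** *Let $0<\beta<1$ and $\alpha+\beta>2$. There are $D_0,C>0$ such that for every $0<D<D_0$ the set $\mathcal A_D$ contains a horseshoe. In the original time of Eq. (1), its topological entropy satisfies*

$$\frac{(1-\beta)^2\ln2}{2(\alpha-\beta)\,|\ln D|}\le h_{\rm top}(\mathcal A_D)\le\frac{C}{|\ln D|}.\tag{11}$$

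For the upper bound, Lemma 2(ii) bounds the derivative of the time-$Q$ map on $\mathcal A_D$ in logarithmic variables. All Lyapunov exponents are thus at most $C/Q$. Ruelle's inequality and the variational principle give the bound on the entropy. The next two subsections prove the remaining claims.

### 6.2. Horseshoe of the interval map

On $[0,\rho]$ the function $G$ is concave and initially increasing, with $G(0)=\rho$ and $G(\rho)=0$. So there is a unique $d\in(0,\rho)$ with $G(d)=\rho$. Since $G(\delta)\le\rho^2+\rho-1-\delta$ on $[0,\rho]$, we also have $d\le\rho^2-1$.

On $[0,d]$ the map $G^2=(\rho+1)(G-\rho)$ is concave and vanishes at both ends. Its maximum is

$$\min\big(\rho(\rho^2-1),\ \rho+1\big)>d .$$

Hence, for every $\rho>1$, it has two inverse branches $\phi_0,\phi_1:[0,d]\to[0,d]$ with disjoint images, where $\phi_0(0)=0$ and $\phi_1(0)=d$. For $0<\delta<d$ the two rounds last less than

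$$\tau=2+\rho+d<2(1+\rho).$$

Fix $N\ge2$ and a small $\kappa>0$. Put $J=[\phi_1(d),d-\kappa]$ and $J_j=\phi_1\phi_0^{\,j-1}(J)$ for $1\le j\le N$. The intervals $\phi_0^{\,j-1}(J)$ are disjoint, and their distance from 0 does not depend on $\kappa$. So for small $\kappa$ the $J_j$ are disjoint and lie in the interior of $J$. The map $G^{2j}$ takes $J_j$ monotonically onto $J$. The intermediate iterates of $G^2$ stay in the interior of some compact interval $I\subset(0,d)$.

### 6.3. Passage to finite coupling

On the section $v_1=w_1$ we define $x,y,z$ as in Section 4 and put $\hat\delta=(\rho+1)y$. Let $\Sigma$ be the compact set of points of this section in $K$ with

$$|x-1|\le\eta,\qquad|z-1|\le\eta,\qquad\hat\delta\in I .$$

In the PC model the next two rounds are both ended by subsystem 2, the second one at its fourth switching. Let $P$ be the true flow up to this switching, followed by the symmetry that exchanges the subsystems and the names $u,v$. For small $\eta$ and large $Q$, the map $P$ is continuous on $\Sigma$ and takes a time at most $\tau Q$.

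By Lemma 1, $\hat\delta\circ P$ is as close to $G^2\circ\hat\delta$ as we wish, if first $\eta$ is taken small and then $Q$ large.

The errors in $x$ and $z$ do not accumulate. The limiting states of $\Sigma$ have $\rho x>1$ and $z+\rho y>1$, so all their later residence times are at least 1. Formula (7) therefore applies to the second round. In that round $\delta>\rho$ by continuity, so it ends with $x=z=1$ exactly. Thus, for fixed $\eta$ and large $Q$, the image $P(\Sigma)$ again satisfies $|x-1|<\eta$ and $|z-1|<\eta$.

Let $\Sigma_j$ be the part of $\Sigma$ with $\hat\delta\in J_j$. Call a path in $\Sigma$ *crossing* if $\hat\delta$ takes all values of $\bigcup_jJ_j$ along it. One such path is

$$(u_1,v_1,w_1,u_2,v_2,w_2)=(\varepsilon,\tfrac12,\tfrac12,1,\varepsilon,\varepsilon^{y}),\qquad(\rho+1)y\in J .$$

For each $j$, a crossing path has a subpath in $\Sigma_j$ that joins the two ends of $J_j$. Its image under $P^j$ lies in $\Sigma$ and ends near the two ends of $J$, so it is again crossing.

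Let $\Pi=P^j$ on $\Sigma_j$. By taking nested subpaths, we see that every sequence of the symbols $1,\dots,N$ is the itinerary of a point under $\Pi$. This gives a horseshoe in $\mathcal A_D$.

Define $h_N$ by $\sum_{j=1}^Ne^{-jh_N}=1$, so that $h_N\to\ln2$. The Bernoulli measure with weights $p_j=e^{-jh_N}$ has entropy $h_N\sum jp_j$. It lifts to a $\Pi$-invariant measure with at least this entropy and with mean return time at most $\tau Q\sum jp_j$.

The suspension of $\Pi$ projects onto the flow modulo the exchange symmetry. This projection and the quotient by the symmetry are finite-to-one, so they preserve entropy. By Abramov's formula the flow has entropy at least $h_N/(\tau Q)$. We choose $N$ so that $h_N/\tau>\ln2/(2+2\rho)$.

Returning to the original time multiplies the entropy by $1-\beta$. Since $1+\rho=(\alpha-\beta)/(1-\beta)$ and $Q<|\ln D|$, the lower bound in (11) follows. ∎

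## 7. Strange attractors in the continuous system

A horseshoe need not attract typical trajectories. To obtain observable chaos we look for an SRB measure: an invariant probability measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds. Its basin is the set of initial points whose time averages are given by this measure.

**Theorem 3.** *Let $0<\beta<1$, and let $U$ be any nonempty open subinterval of*

$$2-\beta<\alpha<1+\varphi\,(1-\beta).$$

*There is $D_0>0$ such that for every $0<D<D_0$:*

*(a) for a set of $\alpha\in U$ of positive Lebesgue measure, system (1) has an attractor carrying an ergodic SRB measure whose basin has positive volume;*

*(b) for an interval of $\alpha\in U$, it has a stable periodic orbit.*

The map (9) has its maximum at the corner $\delta=\rho-1$. We compute how this corner is rounded at finite $Q$, at parameters for which it is periodic.

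### 7.1. A periodic corner

Put $c_j(\rho)=G^j(\rho-1)$. The following lemma is proved in Appendix A.

**Lemma 3.** *Every open subinterval of $(1,\varphi)$ contains values $\rho_0$ such that, for some $p\ge2$,*

$$c_p=\rho_0-1,\qquad c_1,\dots,c_{p-1}\notin\{0,\ \rho_0-1,\ 1/\rho_0,\ \rho_0,\ \rho_0+1\},\qquad \frac{dc_p}{d\rho}(\rho_0)\ne1 .$$

*They can be chosen so that $\Lambda=\prod_{j=1}^{p-1}G'(c_j)$ is arbitrarily large in modulus.*

Fix such a $\rho_0$, with the corresponding $\alpha$ in $U$. The first two branches of (9) do not take the value $\rho_0-1$, so $c_{p-1}>1/\rho_0$. By (7), the periodic PC orbit passes through

$$(x,y,z)=\Big(1,\ \frac{\rho_0-1}{\rho_0+1},\ 1\Big).$$

We consider convergent families that start on the section $v_1=w_1$, tend to this orbit, and have $\rho-\rho_0=O(Q^{-1}\ln Q)$. Round $j$ has $\delta=c_j$ in the limit.

We write $F_1\simeq F_2$ if

$$F_1-F_2=m\ln Q+\kappa+o(1),$$

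where the numbers $m,\kappa$ do not depend on the family. Such relations can be added, and multiplied by $\rho$.

### 7.2. Residence times

Let $n$ be one of the densities, $\tilde n$ its partner, and $g$ its rate. With $E(t,t')=\exp\int_t^{t'}(g-\varepsilon)$, we have

$$n(t_2)=n(t_1)E(t_1,t_2)+\varepsilon\int_{t_1}^{t_2}\tilde n(t)E(t,t_2)\,dt .\tag{12}$$

Replace $g-\varepsilon$ by the step function with values $0,1,-\rho$ that jumps at the true switchings. By Lemma 2(i), this changes $E$ by a factor bounded away from 0 and $\infty$. The factor tends to a constant if each endpoint either is at a fixed distance from a switching of the subsystem or recedes from all of them. This follows by dominated convergence, and the constant is an exponential of integrals along the heteroclinic connection.

Now let $n$ lose the lead at $t_1$, start to rise at $t_0$, and regain the lead at $t_2$. The values $n(t_1)$ and $n(t_2)$ have the same positive limit. So (12) gives

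$$e^{-(t_2-t_0)}=(C_1+o(1))\,e^{-\rho(t_0-t_1)}+(C_2+o(1))\,\varepsilon\int\tilde n(t)E(t,t_0)\,dt ,\tag{13}$$

with constants $C_1,C_2>0$. The weight $E(t,t_0)$ is comparable to $e^{-\rho(t_0-t)}$ for $t<t_0$ and to $e^{-(t-t_0)}$ for $t>t_0$.

A set of times contributes at most $n(t_2)\int R\,dt$ to (12), and $R$ is exponentially small off the floor. We may therefore restrict the integral in (13) to a small neighborhood, in slow time, of the instants at which the limiting depth is on its floor.

Consider round $j\ge1$, labeled as in Section 4 and starting at $t=0$. Let subsystem 2 switch at $Y$ and $Y+T_2$, and subsystem 1 at $X$ and $X+T_1$. Put

$$\Delta_j=Y+T_2-X,$$

so that $\Delta_j/Q\to c_j$. The value of $Y$ in the next round is $Y_{j+1}=|T_1-\Delta_j|$. We apply (13) to three species.

**Species $u_1$.** Here $t_0=0$. Since $c_{j-1}\ne0,\rho_0$, subsystem 2 does not switch near this time, and $u_2\to1$ locally uniformly. The integral tends to a positive constant. The first term in (13) is $o(\varepsilon)$, because $t_0-t_1\ge Q-o(Q)$. Thus

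$$X\simeq Q.\tag{14}$$

**Species $v_2$.** Here $t_0=Y$. If $c_{j-1}<1/\rho_0$, then $t_1=-\Delta_{j-1}$. The limiting depth of $v_2$ exceeds that of $v_1$ by at most $z<1$, so the floor is never met.

If $c_{j-1}>1/\rho_0$, then $0<y<1$. The contact with the floor includes stage I and ends with it. The partner $v_1$ is bounded for $t<0$ and falls freely for $t>0$ in the relevant range. The integrand is therefore $(C+o(1))e^{-\rho Y}$ in the bulk of $[0,Y]$. It is of the same order near the ends and decays exponentially outside. The integral equals $(C+o(1))Qe^{-\rho Y}$, and it dominates (13) because $\rho_0c_{j-1}>1$.

The two cases give

$$T_2\simeq\rho Y+\min(\rho\Delta_{j-1},Q).\tag{15}$$

**Species $v_1$.** Here $t_1=0$ and $t_0=X$. If $c_j>\rho_0-1$, the floor is never met and $T_1\simeq\rho X$.

If $c_j\le\rho_0-1$, the contact begins after $v_2$ has started to rise, includes stage III, and ends with it. The partner rises freely until $X+\Delta_j$ and is bounded afterwards. As before, the integrand is $(C+o(1))e^{-\Delta_j}$ in the bulk of $[X,X+\Delta_j]$ and decays exponentially outside. Hence

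$$e^{-T_1}=(C_1+o(1))\,e^{-\rho X}+(C_3+o(1))\,Q\,e^{-Q-\Delta_j}.\tag{16}$$

For $c_j<\rho_0-1$ the second term dominates, and $T_1\simeq Q+\Delta_j$.

For $1\le j\le p-1$ we have thus found $Y_{j+1}\simeq\min(|\rho Q-\Delta_j|,Q)$. Together with (14) and (15), this gives

$$\Delta_{j+1}\simeq Q\,G(\Delta_j/Q),\qquad1\le j\le p-1.\tag{17}$$

### 7.3. Limit of the return map

As coordinates on the initial section we take $\ln w_2$ and

$$Z=(Z_1,\dots,Z_4)=\big(\ln(u_1/\varepsilon),\ \ln(v_2/\varepsilon),\ \ln v_1,\ \ln u_2\big).$$

The return map is the flow over $p$ rounds, followed by the symmetry that restores the labeling.

At the return, $Z$ tends to a vector $Z^*$ that does not depend on the family. For $Z_3$ and $Z_4$ this is Lemma 2(i). For $Z_1$ and $Z_2$, apply (12) from the moment when the species lost the lead. The first term is $o(\varepsilon)$, since $c_{p-1}>1/\rho_0$. The integral converges to a positive constant by Lemma 2(i). For large $R_0$, the initial points with $Z$ near $Z^*$ belong to $K$.

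We now compute round 0 on the slice $Z_l=Z_l^*$, $l=2,3,4$. There subsystem 1 starts exponentially close to the connection, and subsystem 2 to its saddle. The species $w_2$ rises freely, so $Y\simeq-\ln w_2(0)$.

For $u_1$, Eq. (12) gives $u_1(X)=\varepsilon E(0,X)(e^{Z_1}+b+o(1))$ with a constant $b>0$. Hence

$$X\simeq Q+\chi,\qquad \chi=-\ln\frac{e^{Z_1}+b}{e^{Z_1^*}+b}.$$

For $v_2$, the initial value $O(\varepsilon)$ contributes a term smaller than the integral by a factor $O(1/Q)$. So $T_2\simeq\rho Y+Q$ as before. Equation (16) is unchanged.

We replace the coordinate $Z_1$ by $\chi$, and $\ln w_2$ by

$$\theta=-(\rho+1)(\ln w_2+\chi)-(\rho-1)Q-m_0\ln Q-\kappa_0 .$$

Then

$$\Delta_0\simeq(\rho+1)Y-\chi\simeq(\rho-1)Q+\theta+\rho\chi .$$

We choose $m_0,\kappa_0$ so that the ratio of the first term in (16) to the second is $e^{\theta+o(1)}$. This gives $Y_1\simeq Q-\ln(1+e^\theta)$. Since $c_0<1/\rho_0$, Eqs. (14) and (15) yield, for bounded $\theta$,

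$$\Delta_1\simeq(\rho+1)Y_1+\rho\Delta_0-Q\simeq\rho^2Q+\psi(\theta)+\rho_0^2\chi,$$

where

$$\psi(\theta)=\rho_0\theta-(\rho_0+1)\ln(1+e^\theta).$$

The function $\psi$ is the rounded corner. Its asymptotic slopes $\rho_0$ and $-1$ are those of the first two branches of (9).

The new value of $\theta$ satisfies $\theta'\simeq(\rho+1)Y_p-(\rho-1)Q\simeq\Delta_p-(\rho-1)Q$. Iterating (17) from $c_1=\rho^2$, we obtain

$$\theta'=\mu+\Lambda\big[\psi(\theta)+\rho_0^2\chi\big]+o(1),\qquad \mu=Q\,[c_p(\rho)-\rho+1]+m_1\ln Q+\kappa_1 .\tag{18}$$

We take $\mu$ as the parameter by setting

$$\rho=\rho_0+\frac{\mu-m_1\ln Q-\kappa_1}{Q\,[c_p'(\rho_0)-1]},$$

which satisfies the second relation in (18) up to $o(1)$. For bounded $\mu$ this agrees with our assumption on $\rho-\rho_0$. Also, $Q\alpha$ is an affine function of $\mu$ with a slope independent of $Q$.

The errors tend to zero along every sequence of bounded $(\theta,\chi,\mu)$, and hence uniformly. By the Corollary, the derivatives of the return map are bounded up to order four. By the Arzelà–Ascoli theorem, (18) holds in $C^3$ on the slice, and $Z'\to Z^*$ in $C^3$ for $Z$ in a neighborhood of $Z^*$.

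### 7.4. Reduction to the quadratic family

We use the theorem of Wang and Young [11] in the following special case. Let $A_*\approx1.5437$ be the value for which the third iterate of 0 under $\xi\mapsto A-\xi^2$ is the repelling fixed point $\xi_+>0$. Let $\mathcal X$ be the product of $[-1.6,1.6]$ and the closed unit ball of $\mathbb R^4$.

> *There is $b_0>0$ with the following property. Let $P_A:\mathcal X\to\mathcal X$, $|A-A_*|\le0.01$, be a family of embeddings that is $b_0$-close, in $C^3$ jointly in the variables and the parameter, to*
> $$(\xi,\mathbf q)\mapsto(A-\xi^2+q_1/100,\ \mathbf 0).\tag{19}$$
> *Then $P_A$ has an SRB measure for a set of $A$ of positive measure.*

The three hypotheses of [11] on the limiting family hold for (19). The quadratic map at $A_*$ is a Misiurewicz map with negative Schwarzian derivative. The parameter unfolds it transversally, since the derivative of $A-A^2+\xi_+(A)$ is $1-2A+(1+2\xi_+)^{-1}<0$. Finally, the derivative with respect to $q_1$ does not vanish at the critical point.

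*Proof of Theorem 3.* The function $\psi$ has its maximum at $\ln\rho_0$, where $\psi''=-\rho_0/(\rho_0+1)$. Put $\sigma=2(\rho_0+1)/(\rho_0\Lambda)$ and rescale:

$$\theta=\ln\rho_0+\sigma\xi,\qquad \chi=\frac{\sigma q_1}{100\Lambda\rho_0^2},\qquad Z_l=Z_l^*+\gamma q_l\quad(l=2,3,4),$$

$$\mu=\ln\rho_0-\Lambda\psi(\ln\rho_0)+\sigma A .$$

By Taylor's formula, the limit of (18) becomes

$$\xi'=A-\xi^2+q_1/100+O(1/|\Lambda|)$$

in $C^3$, uniformly in $\rho_0$. The dependence on $q_2,q_3,q_4$ adds $O(\gamma)$ in $C^3$, by the Corollary.

We choose first $\rho_0$ with $|\Lambda|$ large, then $\gamma$ small, and finally $Q$ large. The rescaled return map $P_A$ is then $b_0$-close to (19) for $|A|\le2$. For $|A-A_*|\le0.01$ it maps $\mathcal X$ into its interior, and the corresponding values of $\alpha$ lie in $U$.

As a map between transversal sections, $P_A$ is a local diffeomorphism. It is also injective. Indeed, the flight times of points of $\mathcal X$ differ by $O(1)$, and by (6) an orbit cannot cross the section twice within such a time. So the quoted theorem applies.

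The map $P_A$ is close to a map of rank one, so it contracts areas if $b_0$ is taken small. All Lyapunov exponents of its SRB measure except the first are therefore negative. The power $P_A^6$ involves no symmetry and is a true return map of the flow. Almost every ergodic component of an SRB measure without zero exponents is again an SRB measure and has a basin of positive volume [12,13]. We suspend such a component for $P_A^6$. Since $\alpha$ is a nonconstant affine function of $A$, this proves (a).

For $A$ near 0 the map (19) has an attracting fixed point. It persists for $P_A$, which proves (b). ∎

## 8. Conclusion

We have proved that arbitrarily weak diffusion between two counter-rotating stable heteroclinic cycles produces chaos. The mechanism is the floor that each subsystem sets for the small densities of the other. It fixes one residence time in every round and leaves a single variable, which evolves under the map (8). The horseshoe exists for all $\rho>1$. This includes values close to the stability border of the cycles, where the simulations of the continuous system in [7] showed only periodic attractors.

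Several of our tools come from earlier work. The PC model, its scaling with $Q$, and the numerical observation of one-dimensional return maps are due to Pikovsky and Nepomnyashchy [7]. Piecewise linear limits of logarithmic densities, similar to Lemma 1, are known for populations with rare mutations [14,15,16] and for flows near the edges of polytopes [17]. The persistence of entropy under multidimensional perturbations of interval maps was proved in [18], and the argument with crossing paths follows the idea of [19]. Rescaling a return map to the quadratic family is the method used near homoclinic tangencies in [20]. Rank one theory was applied to a periodically forced heteroclinic network in [5].

Some questions remain open. Our thresholds $D_0$ are not explicit. The attractors of Theorem 3 lie near periodic PC orbits and occupy narrow parameter windows, and we have not shown that the large attractors computed in [7] carry SRB measures. Part (b) shows that stable periodic orbits enter every parameter interval below the golden mean as $D\to0$, even where the PC map is expanding. For $\rho\ge\varphi$ we have proved the existence of a horseshoe but not of a chaotic attractor. There the flat part of $G$ sends orbits to a repelling point, and their further motion depends on corrections to the PC limit.

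## Appendix A. Parameter values with a periodic corner

Here we prove Lemma 3. We shrink the given interval $W$ so that its closure lies in $(1,\varphi)$ and contains neither $\sqrt\varphi$ nor the root of $\rho^2-1=1/\rho$.

Let $h_j(\rho)=H^j(\rho-1)$, with $H$ from (10). By Section 5 this orbit avoids $I_0$. The break points of $H$ are $\rho-1$, $1/\rho$, and its positive zeros. These zeros are $\rho$ and, when it is less than $1/\rho$, the point $\rho^2-1$.

We have $h_1=\rho^3-\rho$, and every branch of (10) raises the degree of a polynomial of degree at least three. So each $h_j$ with $j\ge1$ is piecewise polynomial and equals a break point for only finitely many $\rho$. Primes below denote derivatives with respect to $\rho$.

**Growth of the derivatives.** For $\rho<\sqrt\varphi$, put $\ell_j=h_j/(\rho-1)$. The orbit stays in $[0,\bar\delta]$, and the branches in use are

$$\ell\mapsto\rho(\rho+1)\ell\quad(\ell\le1),\qquad \ell\mapsto(\rho+1)|\rho+1-\ell|\quad(1\le\ell\le\rho^2+\rho).$$

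Their partial derivatives with respect to $\rho$ are bounded in modulus by $\Gamma=2\rho+1$. Also $\ell_1=\rho^2+\rho$, so $\ell_1'=2\rho+1>\Gamma/\rho$.

For $\rho>\sqrt\varphi$, put $\ell_j=h_j/(\rho+1)\in[0,1]$. The branches are

$$\rho(\rho+1)\ell\quad\Big(\ell\le\frac{\rho-1}{\rho+1}\Big),\qquad|\rho^2-1-(\rho+1)\ell|,\qquad|\rho-(\rho+1)\ell| .$$

Their partial derivatives with respect to $\rho$ are bounded in modulus by $\Gamma=2\rho$. Now $h_1>1/\rho$, so $\ell_2=|\rho^3-2\rho|$ and $|\ell_2'|=3\rho^2-2>2=\Gamma/\rho$.

In both cases all slopes are at least $\rho+1$ in modulus. Hence

$$|\ell_{j+1}'|-\Gamma/\rho\ge(\rho+1)\big(|\ell_j'|-\Gamma/\rho\big),$$

and $|h_j'|\to\infty$ uniformly on $W$, wherever the derivative exists. Moreover $|h_{j+1}'|\ge(\rho+1)|h_j'|-C$. So there is $\lambda>2$ such that, for any sufficiently large $j_0$,

$$|h_j'|>4,\qquad|h_{j+1}'|\ge\lambda|h_j'|\qquad(j\ge j_0).$$

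In particular, $h_j$ moves faster than any break point.

**Reaching the corner.** Start with $j=j_0$ and an open subinterval on which $h_1,\dots,h_{j-1}$ avoid the break points. If $h_j$ avoids them too, keep the subinterval and pass to $j+1$. If it meets only $1/\rho$, it does so once. In that case cut the subinterval there and keep the part with the longer image under $h_j$.

At each such step the length of the image grows by a factor of at least $\lambda/2>1$. The images are bounded, so eventually $h_j$ meets $\rho-1$ or a zero of $H$.

If it meets a zero, take a small one-sided neighborhood of that parameter value on which $h_j$ avoids the break points. There $h_{j+1}$ is positive and tends to 0 at one end. The following iterates are multiplied by $\rho(\rho+1)$ as long as they stay below $\rho-1$, and they still tend to 0 at that end. By continuity, the first one that does not stay below $\rho-1$ takes this value.

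In either case we obtain $\rho_0$ and $j\ge j_0$ with $h_j(\rho_0)=\rho_0-1$, while $h_1,\dots,h_{j-1}$ are positive and avoid the break points. The additional points of the orbit under $G$ lie in $(1/\rho_0,\rho_0^2]$. None of them equals $\rho_0$, since the next iterate would then be 0. Finally, $c_p=h_j$ near $\rho_0$, so $|c_p'|>4$, and $|\Lambda|\ge2^{j_0}$. Since $j_0$ can be taken arbitrarily large, the lemma follows. ∎
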